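\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A line and a circle through each point]{A ruled surface covered by circles is a quadric:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nilov--Skopenkov theorem that a surface in Euclidean 3-space with a line and a circle through every point is a quadric or a plane. We also show that the lines and the circles need not depend continuously on the point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Straight and circular beams are easy to manufacture, so it is of interest in architecture which shapes can be assembled from them. Shukhov's towers, where straight beams cross circular rings, have the shape of hyperboloids. Two families of straight beams have long been known to give only quadrics and planes. Nilov and Skopenkov proved that one straight family and one circular family give nothing more.

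A \emph{smooth surface} here is the image of an injective $C^\infty$ immersion $\mathbb{R}^2\to\mathbb{R}^3$. The surface, and the curves drawn on it, are considered in the topology of the parameter plane.

\begin{theorem}[Nilov--Skopenkov \cite{NS}]\label{main}
Let $\Phi\subset\mathbb{R}^3$ be a smooth surface. Suppose that for every $P\in\Phi$ there are a line segment $\lambda_P\subset\Phi$ and a circular arc $\gamma_P\subset\Phi$ which cross transversally at $P$ and depend continuously on $P$. Then $\Phi$ lies in a plane, a one-sheeted hyperboloid, a quadratic cone, or an elliptic cylinder.
\end{theorem}

The proof in \cite{NS} extends $\Phi$ to a ruled algebraic surface in complex projective space, using the Pl\"ucker quadric and a trisecant lemma. The intersection with the absolute conic then shows that the circles lie in parallel planes. Finally the degree is read off from a plane section. This requires excluding rulings from the section, in three cases, and controlling its multiplicity. Sergunin \cite[Section~3.2]{Sergunin} proved a version for finite configurations along the same lines. He bounds the degree by interpolation, but still needs the theory of ruled algebraic surfaces and the limit argument for a ruling at infinity.

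Our proof is based on a different property of the hyperboloid: as a ruling moves, its points on parallel circular sections \emph{turn through equal angles}. We establish this property directly (Lemma~\ref{angles}). The angular coordinate $e^{i\theta}$ on each circle is a meromorphic function of the ruling. A quadratic equation shows that the zeros and poles of all these functions lie in one finite set, so three of the functions are proportional. The equation of the quadric can then be written down (Lemma~\ref{quadric}). No theory of algebraic surfaces is involved; the only algebraic geometry needed is that a plane curve has a compact Riemann surface.

Two ideas are taken from \cite{NS}: the lines meeting three circles satisfy an algebraic relation, and reality enters because a real line is not isotropic. Comparing functions with zeros and poles in a fixed finite set is a standard device, familiar from the unit theorem for function fields. We have not seen it applied to this problem.

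Wider classification problems are treated by heavier methods. Brauner \cite{Brauner} described ruled surfaces covered by conics, and Schicho \cite{Schicho} surfaces with several conics through each point. Analytic surfaces with two circles through each point were found by Skopenkov and Krasauskas \cite{SK}; see also Lubbes \cite{Lubbes}. None of these results is used below.

Section~\ref{sec:proofs} contains the whole proof of Theorem~\ref{main}. In Section~\ref{sec:variations} we remove the continuity assumption and give two examples.

\section{Proofs}\label{sec:proofs}

Riemann surfaces are assumed connected. On a compact Riemann surface, a holomorphic function is constant, and a meromorphic function with infinitely many zeros vanishes identically. We also use the \emph{normalization theorem} \cite[Chapter~II]{Griffiths}: for an irreducible polynomial $G\in\mathbb{C}[u,v]$ there are a compact Riemann surface $X$ and meromorphic functions $u,v$ on it such that every zero of $G$ is the value of $(u,v)$ at some point of $X$.

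The dot and cross products are extended to $\mathbb{C}^3$ bilinearly, and $w^2:=w\cdot w$. Consider a circle with center $c$ and radius $r$. Take orthonormal vectors $e_1,e_2$ parallel to its plane and put $w=\frac r2(e_1-ie_2)$. Then $w^2=0$, and the circle consists of the points
\begin{equation}\label{circle}
p=c+uw+u^{-1}\bar w,\qquad u=e^{i\theta}.
\end{equation}
We call $u$ an \emph{angular coordinate}. Rotating $e_1,e_2$ multiplies it by any prescribed constant of modulus $1$. Both $u$ and $u^{-1}$ are affine functions of $p$:
\begin{equation}\label{affine}
u=2r^{-2}\,(p-c)\cdot\bar w,\qquad u^{-1}=2r^{-2}\,(p-c)\cdot w.
\end{equation}

A \emph{mesh} consists of an infinite set $\Lambda$ of segments in $\mathbb{R}^3$, no three of which have a common point, and an uncountable set $\Gamma$ of circles, each of which meets every segment. ``Almost all'' means all but finitely many.

Suppose that no plane contains infinitely many segments of the mesh. Then for each $\gamma\in\Gamma$ the lines of almost all segments $\lambda$ meet the plane of $\gamma$ at a single point $p_\gamma(\lambda)$, and this point belongs to $\gamma$. Let $u_\gamma(\lambda)$ be its angular coordinate. The function $u_\gamma$ takes each value at most twice. Distinct circles $\alpha,\beta\in\Gamma$ share at most two points, so $p_\alpha\ne p_\beta$ for almost all segments. In particular, $\alpha$ and $\beta$ are not coplanar.

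\begin{lemma}\label{angles}
If no plane contains infinitely many segments of a mesh, then there are three distinct circles $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ and angular coordinates on them such that $u_{\gamma_1}=u_{\gamma_2}=u_{\gamma_3}$ for infinitely many segments.
\end{lemma}

The lemma follows from two claims, which use the same elementary formulas. Let $\gamma$ be a circle with center $c$ and radius $r$, and let its plane be $h=0$, where $h$ is an affine function. If $h(a)\ne h(b)$, then the line through the points $a,b$ meets this plane at
\begin{equation}\label{point}
p=a+t(b-a),\qquad\text{where}\quad t=\frac{h(a)}{h(a)-h(b)}.
\end{equation}
The point $p$ lies on $\gamma$ if and only if $(p-c)^2-r^2=0$, that is,
\begin{equation}\label{quadratic}
(b-a)^2\,t^2+2(b-a)\cdot(a-c)\,t+(a-c)^2-r^2=0.
\end{equation}
Fix two distinct circles $\alpha,\beta\in\Gamma$.

\begin{claim}\label{curve}
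After passing to an infinite subset, $\Lambda$ can be identified with a subset of a compact Riemann surface $X$ so that $p_\alpha$ and $p_\beta$ extend to meromorphic vector functions $a$ and $b$ on $X$.
\end{claim}

\begin{proof}
Take a third circle $\gamma\in\Gamma$. Express points $a\in\alpha$ and $b\in\beta$ through their angular coordinates $u$ and $v$ by \eqref{circle}. By \eqref{point}, the left-hand side of \eqref{quadratic} becomes a rational function $F(u,v)$.

Let us check that $F\not\equiv0$. A tangent of $\beta$ not lying in the plane of $\alpha$ is coplanar with at most two tangents of $\alpha$. So for generic $a,b$ the tangent vectors $a',b'$ and the vector $b-a$ are linearly independent. Also, $h(a)$, $h(b)$, $0$ are generically distinct, because no two of the three circles are coplanar; thus $t\ne0,1$. Modulo $b-a$, the derivatives of $p$ along $\alpha$ and $\beta$ are $(1-t)a'$ and $tb'$, which are independent. Hence $p$ sweeps an open subset of the plane of $\gamma$, and $F\not\equiv0$.

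The numerator of $F$ vanishes at $(u_\alpha(\lambda),u_\beta(\lambda))$ for almost all $\lambda\in\Lambda$. So one of its irreducible factors $G$ vanishes at infinitely many distinct pairs of this form. Let $X$ be given by the normalization theorem for $G$. For each of these pairs keep one segment, and identify it with a point of $X$ where $(u,v)$ equals the pair. Formula \eqref{circle} gives the required functions $a$ and $b$.
\end{proof}

\begin{claim}\label{poles}
There is a finite set $S\subset X$ such that for every $\gamma\in\Gamma$ the function $u_\gamma$ agrees, at almost all points of $\Lambda$, with a meromorphic function on $X$ having no zeros and no poles outside $S$.
\end{claim}

\begin{proof}
At almost all points of $\Lambda$ the vector $b-a$ is real and nonzero, so $(b-a)^2\not\equiv0$. Let $S$ consist of the zeros of $(b-a)^2$ and the poles of $a$ and $b$.

Take $\gamma\in\Gamma$. At almost all points of $\Lambda$ we have $h(a)\ne h(b)$. So \eqref{point} defines meromorphic functions $t$ and $p$ on $X$, and $p=p_\gamma$ at almost all points of $\Lambda$. Equation \eqref{quadratic} holds at these points, hence identically. Outside $S$ its coefficients are holomorphic and the leading one does not vanish. Therefore $t$ has no poles there: at a pole, the first term could not cancel with the others.

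Thus $p$ is holomorphic outside $S$, and so are both right-hand sides in \eqref{affine}. Their product equals $1$ at almost all points of $\Lambda$, hence identically. The first of them is the required function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{angles}]
To each $\gamma\in\Gamma$ assign the list of orders, at the points of $S$, of the function given by Claim~\ref{poles}. There are countably many lists of integers and uncountably many circles, so three circles get the same list. The ratios of their functions are holomorphic on $X$, hence constant. The constants have modulus $1$ because $|u_\gamma|=1$ on $\Lambda$. Rotating the angular coordinates, we make them equal to $1$.
\end{proof}

\begin{lemma}\label{quadric}
All circles of a mesh lie in one plane, one-sheeted hyperboloid, quadratic cone, or elliptic cylinder.
\end{lemma}

\begin{proof}
It suffices to find such a surface containing infinitely many of the segments. Indeed, each circle then has infinitely many points on the surface, and so lies in it. Thus we may assume that no plane contains infinitely many segments, and apply Lemma~\ref{angles}.

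Write the three circles as $p_j(u)=c_j+uw_j+u^{-1}\bar w_j$. For infinitely many $u$ the points $p_1(u)$, $p_2(u)$, $p_3(u)$ lie on one segment of the mesh. So the Laurent polynomial $(p_2-p_1)\times(p_3-p_1)$ is zero. Its coefficient of $u^2$ gives
\[
(w_2-w_1)\times(w_3-w_1)=0.
\]
Hence either two of the vectors $w_j$ coincide, or $w_3=(1-s)w_1+sw_2$ with $s\in\mathbb{C}\setminus\{0,1\}$, and then $0=w_3^2=2s(1-s)\,w_1\cdot w_2$. In both cases we have $w_1\cdot w_2=0$ after renumbering.

Choose Cartesian coordinates with $c_1=0$ and $w_1=\frac r2(1,-i,0)$. The equations $w_1\cdot w_2=w_2^2=0$ give $w_2=\frac\rho2(1,-i,0)$ for some $\rho\in\mathbb{C}$. Writing points as $(x+iy,z)$, we get
\[
p_1(u)=(ru,\,0),\qquad p_2(u)=(m+\rho u,\,d),
\]
where $d\ne0$ because the circles are not coplanar. After the real affine map $(x+iy,z)\mapsto(x+iy-mz/d,\,z/d)$, the line through these two points becomes $x+iy=(r+(\rho-r)z)u$. Since $|u|=1$, it lies on the surface
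\[
x^2+y^2=|r+(\rho-r)z|^2 .
\]
This is a cylinder if $\rho=r$, a cone for other real $\rho$, and a one-sheeted hyperboloid for nonreal $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a point of $\Phi$ \emph{flat} if the second fundamental form vanishes there. If all points are flat, then $\Phi$ lies in a plane. Otherwise let $W$ be a connected component of the open set of nonflat points.

\emph{Local step.} Take $O\in W$. Shorten the segments so that $\lambda_P\subset W$ for all $P$ near $O$. A transversal crossing of two curves on a surface persists under small perturbations of the curves. So $O$ has a neighborhood $U\subset W$ such that $\lambda_P$ meets $\gamma_{P'}$ for all $P,P'\in U$.

Countably many lines or circles cannot cover $U$. Hence the arcs $\gamma_P$, $P\in U$, lie on uncountably many circles, and among the segments $\lambda_P$, $P\in U$, we can choose infinitely many lying on distinct lines. No three of these have a common point, because a nonflat point has at most two asymptotic directions. We have obtained a mesh. By Lemma~\ref{quadric}, $U$ lies in a surface $Q$ of one of the four listed types. It is not a plane because $O$ is not flat.

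\emph{Global step.} Distinct irreducible quadrics have no two-dimensional piece in common. So $Q$ depends on $O$ in a locally constant way, and $W$ lies in a single quadric $Q$. On a bounded part of a one-sheeted hyperboloid, an elliptic cylinder, or a quadratic cone without its vertex, the sum of the squared principal curvatures is bounded away from zero. Therefore no limit point of $W$ in $\Phi$ is flat. Thus $W$ is both open and closed, and $\Phi=W\subset Q$.
\end{proof}

\section{Variations}\label{sec:variations}

Lemma~\ref{quadric} involves no continuity, and this allows us to strengthen the theorem.

\begin{theorem}\label{nocontinuity}
Theorem~\ref{main} holds for an arbitrary dependence of $\lambda_P$ and $\gamma_P$ on $P$.
\end{theorem}

We use Monge's differential equation of conics; see \cite{Halphen}. If the graph of a smooth function $z(x)$ lies on a nondegenerate conic $q(x,z)=0$, then $|z''|^{-2/3}$ is a polynomial in $x$ of degree at most $2$. Indeed, $z''=\mathrm{const}\cdot q_z^{-3}$, and along the conic $q_z^2$ equals the discriminant of $q$ with respect to $z$.

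\begin{proof}[Proof of Theorem~\ref{nocontinuity}]
Only the local step has to be replaced. In suitable Cartesian coordinates, a nonflat point has a neighborhood $V$ which is a graph $z=g(x,y)$ over an open rectangle, with $g_{xx}$ and $g_{yy}$ nowhere zero. For $P\in V$, shorten $\lambda_P$ and $\gamma_P$ so that they lie in $V$, and regard them as a point of the separable metric space of pairs of paths in $V$. This point has a neighborhood in which the first path of any pair meets the second path of any pair. Countably many such neighborhoods cover all our pairs. So $V$ is a countable union of sets $E$ such that $\lambda_P$ meets $\gamma_{P'}$ for all $P,P'\in E$.

Let $V'\subset V$ be open and nonempty. By Baire's theorem, one of the sets $E\cap V'$ is not meager, and so is not covered by countably many lines or circles. As before, we get a mesh, and $E$ lies in a surface $Q$ given by Lemma~\ref{quadric}. The set $Q\cap V'$ is closed in $V'$ and not meager, so it has interior points. In particular, $Q$ is not a plane.

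Thus a dense open subset of $V$ lies locally in quadrics. Monge's equation gives $\partial_x^3\,|g_{xx}|^{-2/3}=0$ on a dense subset of the rectangle, and by continuity everywhere. Hence $g$ is real analytic in $x$ for each fixed $y$. Likewise, it is real analytic in $y$ for each fixed $x$. Let $q=0$ be the equation of one of the quadrics found above. The function $q(x,y,g(x,y))$ vanishes on a small rectangle, hence on a strip parallel to the $x$-axis, hence everywhere. So $V$ lies in this quadric.
\end{proof}

We conclude with two examples showing where the reality of the lines and the dimension of the space are used.

\begin{example}[{\cite[Example~3.6]{NS}}]
The complex quartic $(x^2+y^2+z^2)^2+(x+iy)^2-z^2=0$ is covered by complex lines and complex circles. The lines have direction vectors
\[
\bigl((t^2-1)^2,\ i((t^2-1)^2+8t^2),\ -4t(t^2+1)\bigr),
\]
whose squares are zero. So the leading coefficient in \eqref{quadratic} vanishes identically, and the proof of Claim~\ref{poles} does not apply.
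\end{example}

\begin{example}
The surface $\{((1-s)u,\,su):|u|=1,\ 0<s<1\}$ in $\mathbb{C}^2=\mathbb{R}^4$ is covered by the segments $u=\mathrm{const}$ and the circles $s=\mathrm{const}$, but lies in no hyperplane. The conclusion of Lemma~\ref{angles} holds here. What fails is the last step of Lemma~\ref{quadric}: in $\mathbb{C}^4$ the equations $w_1^2=w_1\cdot w_2=w_2^2=0$ do not force $w_1$ and $w_2$ to be proportional.
\end{example}

\end{document}
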